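\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,array}
\newcommand{\KJ}{K\!\cdot\!J}
\newcommand{\KJs}{K\!\cdot\!J_s}
\newcommand{\JJs}{J\!\cdot\!J_s}
\newcommand{\ket}[1]{|#1\rangle}

\title{The Complete Mass Hierarchy of the {\bf 70}-plet in Large $N_c$ QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mass matrix of the $\ell=1$ baryons, strange and nonstrange,
to all orders in $1/N_c$ and in the SU(3) breaking parameter $\epsilon$. An
exact map to the ground state baryons gives a basis of fifty $N_c$-independent
matrices for the fifty observables (thirty masses and twenty mixing angles).
We find the order of each one and prove that it cannot be improved. Through
order $1/N_c$ there are 23 parameters at any strange quark mass, leaving 27
relations with errors of order $1/N_c^2$. We also show that the existing basis
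of SU(3) breaking operators misses two singlet--octet mixing amplitudes of
order $\epsilon/\sqrt{N_c}$.
\end{abstract}

\section{Introduction}

The $1/N_c$ expansion~\cite{tHooft} orders baryon observables by size without
a model of the quark dynamics. For the ground state {\bf 56}-plet, the order
of every mass combination is known, both in $1/N_c$ and in flavor
breaking~\cite{DJM,JL}.

For the $\ell=1$ {\bf 70}-plet the ordering is known only in part. Following
Goity~\cite{Goity}, Carlson, Carone, Goity and Lebed found nine operators that
span the nine nonstrange observables~\cite{CCGL1,Carone}. One combination of
them turned out to be ``demoted'' to order $1/N_c^2$~\cite{CCGL2}. Goity, Schat
and Scoccola~\cite{GSS} treated the whole multiplet with eleven SU(3) symmetric
operators and four of order $\epsilon N_c^0$, dropping terms of order
$\epsilon/N_c$ and $\epsilon^2$. Theirs is the most complete basis we know of,
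and it is the one applied to the lattice spectrum in Ref.~\cite{FG}. It is hard
to extend because the candidate operators multiply quickly, and demotions have
had to be found one at a time.

Here we remove both truncations. We create the octet and decuplet states by
acting on ground state baryons with a flavor singlet operator that flips one
quark spin. This reduces the operator expansion of the {\bf 70}-plet to that of
the {\bf 56}-plet, with one extra spin $1$. Related ideas are known at
$N_c=\infty$: a recoupling with an auxiliary spin $1$ gives the towers of
excited states~\cite{PY}, and a one-body operator creates them from the
hedgehog~\cite{CL}. Our construction is exact at every $N_c$ and preserves
SU(3). The operators $J$, $J_s$ and $n$ that we use for the ground state are
those of Dashen, Jenkins and Manohar~\cite{DJM}.

The multiplet consists of ${}^2{\bf 8}$, ${}^4{\bf 8}$, ${}^2{\bf 10}$ and
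${}^2{\bf 1}$, where the superscript is $2S+1$ for quark spin $S$. We write $j$
for the total spin. Our assumptions are those of Ref.~\cite{GSS}. Isospin is
exact, configuration mixing is neglected, and the physical states are continued
to odd $N_c$ as SU(3) eigenstates of fixed spin, isospin and strangeness. The
mass matrix $M$ is the Hamiltonian restricted to these states. It has fifty
independent real entries.

\section{Operator Analysis}

Let $z_{\mu\alpha}$ and $y_{\mu\alpha}$ be bosonic operators that annihilate a
core quark and the excited quark, with spin $\mu=1,2$ and flavor
$\alpha=u,d,s$. We also write $u_\mu,d_\mu,s_\mu$ for the components of $z$.
The orbital state is a separate factor on which $\ell^i$ acts. The mixed
symmetry states have $N_c-1$ core quarks and one excited quark, and are
annihilated by the singlet $z^\dagger y$.

The counting rules assign a factor $N_c^{1-k}$ to a $k$-body operator. An
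\emph{allowed} Hamiltonian is therefore any finite sum of terms
\begin{equation}
c\,N_c^{1-k}:\!(z^\dagger z)^k\!:
\qquad\hbox{and}\qquad
c\,N_c^{-k}\,X(\ell)\,y^\dagger y:\!(z^\dagger z)^k\!:
\label{H}
\end{equation}
that is Hermitian and invariant under rotations and time reversal. Here $k$ is
arbitrary, $X$ is any orbital matrix, and each $c$ is a bounded function of
$N_c$. Flavor indices are contracted with each other, directly or through the
spurion ${\rm diag}(0,0,1)$. A term with $p$ spurions carries a factor
$\epsilon^p$. These terms include all products of $\ell$ with the generators
$S_c,T_c,G_c,s,t,g$ of Refs.~\cite{CCGL2,GSS}.

To state the basis, consider the ground state baryons, made of $N_c$ core
quarks, and the operators
\[
J=\tfrac12 z^\dagger\sigma z,\qquad J_s=\tfrac12 s^\dagger\sigma s,\qquad
n=s^\dagger s .
\]
In these baryons the nonstrange quarks have spin $I$ and the strange quarks
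have spin $n/2$. Hence $J$, $J_s$ and $n$ preserve the space of states with the
$(I,n)$ values of the {\bf 56}-plet, and their matrices on it do not depend on
$N_c$. Adjoin a spin $1$ with generators $(K^k)_{li}=-i\varepsilon^{kli}$. Put
$J^2=R(R+1)$ and $S=J+K$. We will identify
\begin{equation}
a={}^2{\bf 8}:\ (R,S)=(\tfrac12,\tfrac12),\qquad
b={}^4{\bf 8}:\ (\tfrac12,\tfrac32),\qquad
c={}^2{\bf 10}:\ (\tfrac32,\tfrac12).
\label{abc}
\end{equation}
Any scalar built from $J,J_s,n,K,\ell$ then defines a matrix on these states.
We sort such matrices by their rank $r=0,1,2$ in $\ell$. Write
$U\circ U'=\frac12\{U,U'\}$, and let $[UU']$ be the symmetric traceless part of
$U^i\circ U'^l$. The basis is given in Table~\ref{basis}.

\begin{table}[htb]
\caption{The basis $m_i$, its orders $\epsilon^{p_i}N_c^{-q_i}$, and the number
of operators at each order. Vectors are contracted with $\ell$, and tensors
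with $\ell^{(2)}=[\ell\ell]$. The operator $1$ acts on all states. The other
monomials are defined to vanish on the ${}^2{\bf 1}$, whose own entries appear
in the fifth column.}
\label{basis}
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}l>{\raggedright}p{2.9cm}>{\raggedright}p{4.3cm}%
>{\raggedright}p{2.9cm}lr@{}}
\hline
Order & $r=0$ & $r=1$ & $r=2$ & ${}^2{\bf 1}$ & No.\\ \hline
$N_c$ & $1$ & & & & 1\\
$1$ & & $K$ & $[KK]$ & 2 masses & 4\\
$1/N_c$ & $J^2$, $\KJ$ & $J$, $K\circ(\KJ)$ & $[KJ]$ & & 5\\
$1/N_c^2$ & & $J^2K$ & & & 1\\ \hline
$\epsilon$ & $n$ & & & & 1\\
$\epsilon/\sqrt{N_c}$ & & & & 4 mixings & 4\\
$\epsilon/N_c$ & $\JJs$, $\KJs$ & $nK$, $J_s$, $K\circ(\KJs)$ &
 $n[KK]$, $[KJ_s]$ & & 7\\
$\epsilon/N_c^2$ & $nJ^2$, $n\KJ$, $(\KJ)\circ(\KJs)$ &
 $nJ$, $nK\circ(\KJ)$, $(\JJs)K$, $J_s\circ(\KJ)$, $J\circ(\KJs)$ &
 $n[KJ]$, $[JJ_s]$, $(\JJs)[KK]$ & & 11\\
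$\epsilon/N_c^3$ & & $nJ^2K$ & & & 1\\ \hline
$\epsilon^2/N_c$ & $n^2$ & & & & 1\\
$\epsilon^2/N_c^2$ & $n\JJs$, $n\KJs$, $(\KJs)^2$ &
 $n^2K$, $nJ_s$, $nK\circ(\KJs)$, $J_s\circ(\KJs)$ &
 $n^2[KK]$, $n[KJ_s]$, $[J_sJ_s]$ & & 10\\
$\epsilon^2/N_c^3$ & & $n^2J$, $n(\JJs)K$ & & & 2\\ \hline
$\epsilon^3/N_c^2$ & $n^3$ & & & & 1\\
$\epsilon^3/N_c^3$ & & $n^3K$ & & & 1\\ \hline
\end{tabular}
\end{table}

\medskip\noindent{\bf Theorem.} {\it The fifty matrices of Table~\ref{basis}
are linearly independent. The mass matrices of allowed terms with at most $p$
spurions, with the factors of $\epsilon$ removed, are exactly the sums
$\sum_{p_i\le p}c_iN_c^{-q_i}m_i$ with bounded real $c_i(N_c)$. In particular,
\begin{equation}
M=\sum_{i=1}^{50}c_i\,\epsilon^{p_i}N_c^{-q_i}\,m_i .
\label{main}
\end{equation}}

Since every choice of bounded $c_i$ occurs, no demotion remains to be found,
and the counting rules imply no relations beyond those in Eq.~(\ref{main}). The
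proof has five steps. The first four concern the $44$ entries among the states
(\ref{abc}), and the last treats the singlets.

\subsection*{Step 1: The states}

For a ground state baryon $\ket B$, define
\begin{equation}
A^{i\dagger}\ket B=\frac1{\sqrt{N_c}}
\Big(y^\dagger\sigma^iz-\frac2{N_c}\,y^\dagger z\,J^i\Big)\ket B .
\end{equation}
On $\ket B$ we have $(z^\dagger y)(y^\dagger\sigma^iz)=2J^i$ and
$(z^\dagger y)(y^\dagger z)=N_c$. So $z^\dagger y$ annihilates this state,
which therefore has mixed symmetry. Because $A^{i\dagger}$ is a flavor singlet
vector, the state has the flavor quantum numbers of $B$ and quark spin $S=J+K$.
Each combination of spin and flavor in (\ref{abc}) occurs once in the mixed
symmetry representation, so these are the states of Ref.~\cite{GSS} up to
normalization.

Using $z^\dagger\sigma^l\sigma^iz=N_c\delta^{li}+2i\varepsilon^{lik}J^k$, their
overlap matrix is
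\begin{equation}
\Gamma_{li}=A^lA^{i\dagger}
=\Big(1-\frac2{N_c}\KJ\Big)_{li}-\frac4{N_c^2}J^lJ^i .
\end{equation}
The matrix $J^lJ^i$ equals $R(R+1)$ for $S=R$ and vanishes for $S=R\pm1$. Thus
\[
\Gamma_a=\frac{(N_c-1)(N_c+3)}{N_c^2},\qquad
\Gamma_b=\frac{N_c-1}{N_c},\qquad
\Gamma_c=\frac{N_c+5}{N_c}.
\]
Let $P$ be the quadratic polynomial in $\Gamma-1$ that equals $\Gamma^{-1/2}$
at these three values. Its coefficients are bounded, since they are built from
divided differences of $x^{-1/2}$ near $x=1$. Then
$\hat A^\dagger=A^\dagger P$ creates exactly normalized states. It is a sum of
terms of the form
\begin{equation}
N_c^{-1/2}\,(y^\dagger z\ \hbox{or}\ y^\dagger\sigma z)\times
(\hbox{polynomial in }J/N_c).
\label{Ahat}
\end{equation}
Here and below, all polynomials have bounded coefficients.

\subsection*{Step 2: Reduction to the ground state}

We claim that the matrices $\hat AH\hat A^\dagger$ from allowed terms with at
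most $p$ spurions are exactly the restrictions to the states (\ref{abc}) of
\begin{equation}
N_c\,f\Big(\frac J{N_c},\frac{J_s}{N_c},\frac n{N_c}\Big)
+F\Big(\frac J{N_c},\frac{J_s}{N_c},\frac n{N_c};K,\ell\Big).
\label{fF}
\end{equation}
Here $f$ and $F$ are Hermitian, time reversal even, scalar polynomials, and each
term has at most $p$ factors of $J_s$ or $n$.

First consider a $k$-body operator on core quarks alone. Contracting its flavor
indices pairs the fields into $k$ bilinears. Each is either
$\sum_\alpha z^\dagger_{\mu\alpha}z_{\nu\alpha}$, which is linear in $N_c$ and
$J$, or $s^\dagger_\mu s_\nu$, which is linear in $n$ and $J_s$. At most $p$
are of the second kind. Reordering fields does not increase the number of
bilinears or the number of strange ones. So $N_c^{-k}(z^\dagger z)^k$ is a
polynomial in $J/N_c$, $J_s/N_c$ and $n/N_c$ with at most $p$ strange factors.
This is the ground state expansion of Ref.~\cite{DJM}.

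Now place a term of the second type in (\ref{H}) between $\hat A$ and
$\hat A^\dagger$, and contract the $y$ fields. By (\ref{Ahat}), the result is
$N_c^{-k-1}(z^\dagger z)^{k+1}$ times polynomials in $J/N_c$. The free vector
indices form a $3\times3$ matrix, which is a polynomial in $K$. This is a term
of $F$.

For a term $O$ of the first type, write
\[
\hat AO\hat A^\dagger=\hat A\hat A^\dagger O+\hat A\,[O,\hat A^\dagger].
\]
Since $O$ commutes with $J$, it preserves $R$ and $S$. The first term is
therefore just $O$ on the states (\ref{abc}), and has the form $N_cf$. The
commutator replaces one $z^\dagger$ of $O$ by $y^\dagger$. The second term is
then $N_c^{-k}(z^\dagger z)^k$ times polynomials in $J/N_c$, and belongs to $F$.
Time reversal changes the sign of $\hat A^\dagger$, $J$, $J_s$, $K$ and $\ell$.
Averaging over rotations, time reversal and Hermitian conjugation leaves $M$
unchanged and gives $f$ and $F$ the stated symmetries.

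Conversely, normal ordering shows that $\hat A^\dagger F\hat A$ is allowed. Its
matrix is $(\hat A\hat A^\dagger)F(\hat A\hat A^\dagger)$, which equals $F$ on
the states (\ref{abc}). The core operator $N_cf$ is also allowed, and gives
$N_cf$ plus a term of type $F$ that can be subtracted. This proves the claim.

Equation~(\ref{fF}) gives a simple rule. A monomial with $d$ factors of $J$,
$J_s$ or $n$ has order $N_c^{-q}$, where $q=d$ if it contains $K$ or $\ell$ and
$q=d-1$ otherwise. Its order in $\epsilon$ is the number of factors of $J_s$ or
$n$. These are the orders in Table~\ref{basis}.

\subsection*{Step 3: Matrix elements}

Within a ground state multiplet, $J_s$ is proportional to $J$. From
$2\JJs=J^2+J_s^2-I(I+1)$ one finds $J_s=(n/3)J$ in the decuplet, and
$J_s=\gamma J$ in the octet, with
\[
\gamma=0,\ 1,\ -\tfrac13,\ \tfrac43\qquad\hbox{for}\qquad N,\ \Lambda,\ \Sigma,\ \Xi .
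\]
The remainder $Q$ of $J_s$ connects $R=\frac12$ to $R=\frac32$, for $\Sigma$ and
$\Xi$ only. Since $J_s^2=n(n+2)/4$, the octet expectation value of $Q^2$ is
$\frac23$ in both cases. We choose phases so that
$\langle\frac32,m|Q_z|\frac12,m\rangle=\sqrt2/3$ for both.

In the basis $\ket{J_z,K_z}$, the states with $S_z=\frac12$ are
\begin{align*}
\ket a&=\sqrt{\tfrac13}\ket{\tfrac12,0}-\sqrt{\tfrac23}\ket{-\tfrac12,1},&
\ket c&=\sqrt{\tfrac12}\ket{\tfrac32,-1}-\sqrt{\tfrac13}\ket{\tfrac12,0}
 +\sqrt{\tfrac16}\ket{-\tfrac12,1},\\
\ket b&=\sqrt{\tfrac23}\ket{\tfrac12,0}+\sqrt{\tfrac13}\ket{-\tfrac12,1},&
\ket{c'}&=\sqrt{\tfrac25}\ket{\tfrac32,-1}+\sqrt{\tfrac1{15}}\ket{\tfrac12,0}
 -\sqrt{\tfrac8{15}}\ket{-\tfrac12,1}.
\end{align*}
The state $c'$, with $R=S=\frac32$, enters only as an intermediate state in
products. For $\Sigma$ and $\Xi$, the Wigner--Eckart theorem gives
\[
K\!\cdot\!Q\,\ket a=-\tfrac{\sqrt2}3\ket c,\qquad
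K\!\cdot\!Q\,\ket b=-\tfrac{\sqrt5}3\ket{c'} .
\]
Table~\ref{matel} follows by matrix multiplication. The remaining operators of
Table~\ref{basis} are its rows multiplied by the diagonal matrices $n$, $J^2$
and $\JJs$.

\begin{table}[htb]
\caption{Matrix elements at $S_z=\frac12$: $C$ for scalars, $V$ for the $z$
component of vectors, and $W$ for the $zz$ component of tensors. The $ac$ and
$bc$ entries refer to $\Sigma$ and $\Xi$. Here $\nu=n(n+2)/12$,
$\eta=\gamma+n/3$, and $\chi$ is $1$ for $\Sigma,\Xi$ and $0$ otherwise.}
\label{matel}
\centering\small
\renewcommand{\arraystretch}{1.4}
$\begin{array}{lcccccc}
\hline
 & aa & bb & ab & cc & ac & bc\\ \hline
J^2 & \frac34&\frac34&0&\frac{15}4&0&0\\
\KJ & -1&\frac12&0&-\frac52&0&0\\
\JJs & \frac34\gamma&\frac34\gamma&0&\frac54n&0&0\\
\KJs & -\gamma&\frac12\gamma&0&-\frac56n&-\frac{\sqrt2}3&0\\
(\KJ)\circ(\KJs)&\gamma&\frac14\gamma&0&\frac{25}{12}n&\frac{7\sqrt2}{12}&0\\
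(\KJs)^2&\gamma^2+\frac29\chi&\frac14\gamma^2+\frac59\chi&0&
 \frac{25}{36}n^2+\frac29\chi&\frac{\sqrt2}3(\gamma+\frac56n)&0\\ \hline
K&\frac23&\frac13&-\frac{\sqrt2}3&-\frac13&0&0\\
J&-\frac16&\frac16&\frac{\sqrt2}3&\frac56&0&0\\
K\circ(\KJ)&-\frac23&\frac16&\frac{\sqrt2}{12}&\frac56&0&0\\
J_s&-\frac16\gamma&\frac16\gamma&\frac{\sqrt2}3\gamma&\frac5{18}n&
 -\frac{2\sqrt2}9&-\frac19\\
K\circ(\KJs)&-\frac23\gamma&\frac16\gamma&\frac{\sqrt2}{12}\gamma&\frac5{18}n&
 -\frac{\sqrt2}{18}&\frac7{18}\\
J_s\circ(\KJ)&\frac16\gamma&\frac1{12}\gamma&-\frac{\sqrt2}{12}\gamma&
 -\frac{25}{36}n&\frac{7\sqrt2}{18}&\frac19\\
J\circ(\KJs)&\frac16\gamma&\frac1{12}\gamma&-\frac{\sqrt2}{12}\gamma&
 -\frac{25}{36}n&-\frac{\sqrt2}9&-\frac7{18}\\
J_s\circ(\KJs)&\frac23\nu&\frac13\nu&-\frac{\sqrt2}3\nu&
 -\frac{25}{108}n^2+\frac4{27}\chi&\frac{5\sqrt2}{36}\eta&-\frac5{36}\eta\\ \hline
{[KK]}&0&-\frac13&-\frac{\sqrt2}3&0&0&0\\
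{[KJ]}&0&-\frac13&\frac{\sqrt2}6&0&0&0\\
{[KJ_s]}&0&-\frac13\gamma&\frac{\sqrt2}6\gamma&0&0&\frac19\\
{[JJ_s]}&0&0&0&0&0&-\frac16\\
{[J_sJ_s]}&0&0&0&0&0&-\frac16\eta\\ \hline
\end{array}$
\end{table}

Coupling $S$ to $\ell=1$ converts $C,V,W$ into entries $M_j$ of the mass
matrix. With a suitable sign for each $S=\frac32$ state,
\begin{equation}
\begin{array}{llll}
aa,\ cc,\ ac:& M_{1/2}=C-2V,& M_{3/2}=C+V,&\\[3pt]
bb:& M_{1/2}=C-5V-\frac52W,& M_{3/2}=C-2V+2W,& M_{5/2}=C+3V-\frac12W,\\[3pt]
ab,\ bc:& M_{1/2}=V-\frac52W,& M_{3/2}=\sqrt{\frac52}\,(V+\frac12W).&
\end{array}
\label{Mj}
\end{equation}
These maps are invertible, so the three ranks can be treated separately.

\subsection*{Step 4: Independence and completeness}

Define nested spaces of matrices by their flavor dependence.
\begin{itemize}
\item ${\cal V}_0$: entries are constant within multiplets, with no
octet--decuplet mixing.
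\item ${\cal V}_1$: octet entries are linear in $n$ and $\gamma$, decuplet
entries are linear in $n$, and the octet--decuplet mixing is the same for
$\Sigma$ and $\Xi$.
\item ${\cal V}_2$: decuplet entries are quadratic in $n$, and the rest are free.
\item ${\cal V}_p$ for $p\ge3$: all entries are free.
\end{itemize}
The dimensions are $9$, $29$, $42$ and $44$. A monomial with $p$ strange factors
lies in ${\cal V}_p$. This follows from Step~3, because $J$ and $K$ preserve
$R$, and because two factors of $Q$ give $\chi=n(3-n)/2$ in the decuplet.

We show that the tabulated monomials with $p$ strange factors are independent
modulo ${\cal V}_{p-1}$. There are $9$, $20$, $13$ and $2$ of them, so those
with $p_i\le p$ then form a basis of ${\cal V}_p$.

\smallskip\noindent$p=0$. The three scalars and the two tensors are visibly
independent. The $(aa,bb,ab)$ entries of $K$, $J$ and $K\circ(\KJ)$ have
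determinant $-\sqrt2/8$, and $J^2K-\frac34K$ has only a $cc$ entry.

\smallskip\noindent$p=1$. The nine products of $n$ with the previous operators
span all terms proportional to $n$. It remains to examine the coefficients of
$\gamma$ and the mixings.
\begin{itemize}
\item The three other scalars give determinant $15\sqrt2/32$ in $(aa,bb,ac)$.
\item The vectors $J_s$, $K\circ(\KJs)$ and $(\JJs)K$ have independent $\gamma$
terms, by the case $p=0$. Subtracting $\frac13(\JJs)K$ removes the $\gamma$
terms from $J_s\circ(\KJ)$ and $J\circ(\KJs)$. Their $(ac,bc)$ entries have
determinant $-5\sqrt2/36$.
\item The tensors $[KJ_s]$ and $(\JJs)[KK]$ have independent $\gamma$ terms, and
$[JJ_s]$ is pure mixing.
\end{itemize}

\noindent$p=2$. For an octet entry $X$, put
\[
g(X)=\tfrac12(X_N+X_\Xi)-\tfrac14(3X_\Lambda+X_\Sigma).
\]
This vanishes on ${\cal V}_1$, and equals $1,\frac23,\frac19,\frac14$ for
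$X=n^2,n\gamma,\gamma^2,\chi$. For a decuplet entry let $g$ be the coefficient
of $n^2$, and for an octet--decuplet entry let $g=X_\Xi-X_\Sigma$.
\begin{itemize}
\item The four scalars give the independent rows
\[
(1,1,1,0),\quad(\tfrac12,\tfrac12,\tfrac54,0),\quad
(-\tfrac23,\tfrac13,-\tfrac56,-\tfrac{\sqrt2}3),\quad
(\tfrac16,\tfrac16,\tfrac7{12},\tfrac{5\sqrt2}6)
\]
for the values of $g$ on $(aa,bb,cc,ac)$.
\item The vectors $n^2K$, $n(\JJs)K$ and $n^2J$ span the $cc$ direction and the
octet rows of $K$ and $J$. Modulo these, $nJ_s$ and $J_s\circ(\KJs)$ are pure
mixing, with independent values $(-\frac{2\sqrt2}9,-\frac19)$ and
$(\frac{5\sqrt2}{18},-\frac5{18})$. The vector $nK\circ(\KJs)$ supplies the
third octet direction.
\item The tensors $n^2[KK]$ and $n[KJ_s]$ have independent octet parts, and
$[J_sJ_s]$ is pure mixing with $g=-\frac13$.
\end{itemize}

\noindent$p=3$. The operators $n^3$ and $n^3K$ give the two cubic decuplet terms.

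\smallskip
For completeness we must show that a monomial of order $(p,q)$ is a combination
of tabulated ones with $p_i\le p$ and $q_i\le q$. The coefficients in such a
combination are independent of $N_c$, so this puts (\ref{fF}) in the form
asserted by the theorem.

Let $q_*$ be the largest $q_i$ among the tabulated monomials of rank $r$ with
$p_i\le p$. For $r=0,2$ it is $1$ when $p=0$, and $2$ otherwise. For $r=1$ it is
$2$ when $p=0$, and $3$ otherwise. If $q\ge q_*$, the statement holds because
these monomials span the rank $r$ part of ${\cal V}_p$.

The remaining cases can be listed. We may symmetrize all products, since
commutators lower the degree without raising $p$. A Hermitian, time reversal
even symmetrized product contains an even number of the vectors $J,J_s,K,\ell$.
Its invariants are therefore formed with Kronecker deltas alone. The spin $1$
matrices $K$ supply tensors of rank at most two. With $U,U'\in\{J,J_s\}$, the
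possibilities are
\[
\begin{array}{ll}
r=0,\ q\le1:& 1,\ n,\ n^2,\ U\!\cdot\!U',\ K\!\cdot\!U;\\[2pt]
r=1,\ q\le2:& K,\ nK,\ n^2K,\ (U\!\cdot\!U')K,\ U\circ(K\!\cdot\!U'),\
 U,\ nU,\ K\circ(K\!\cdot\!U),\ nK\circ(K\!\cdot\!U);\\[2pt]
r=2,\ q\le1:& [KK],\ n[KK],\ [KU].
\end{array}
\]
After using $J_s^2=n(n+2)/4$, all of these are in Table~\ref{basis} except
$J\circ(\KJ)$. That operator has $p=0$ and $q=2=q_*$, so it is already covered.

\subsection*{Step 5: The singlets}

Put $h=(N_c-3)/2$ and
\[
w^\dagger=u_1^\dagger d_2^\dagger-u_2^\dagger d_1^\dagger,\qquad
D^\dagger_\mu=\varepsilon^{\alpha_1\alpha_2\alpha_3}\,
y^\dagger_{\mu\alpha_1}z^\dagger_{1\alpha_2}z^\dagger_{2\alpha_3}.
\]
The ${}^2{\bf 1}$ state is $D_\mu^\dagger(w^\dagger)^h\ket0$. The squared norm of
$(w^\dagger)^h\ket0$ is $h!\,(h+1)!$. Relative to this, the component with a
strange excited quark has squared norm $(h+1)(h+2)$, and the other two have
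$h+2$ each. The total is $(h+2)(h+3)$. So the nonstrange component of the
normalized singlet has norm $O(N_c^{-1/2})$. In the octets, by (\ref{Ahat}), it
is the component with a strange excited quark that has norm $O(N_c^{-1/2})$.

All these components have bounded core spin and strangeness. On them, $H$ is
$N_cf(0)$ times the identity plus a bounded operator, because each bilinear
$z^\dagger z/N_c$ is bounded. The two singlet masses therefore equal
$N_cf(0)+O(1)$.

Singlet--octet mixing requires a spurion. Contributions that involve a small
component of either state are $O(N_c^{-1/2})$. The two large components are
connected only by terms that remove a strange quark from the core. Such a term
contains $u^\dagger s/N_c$ or $d^\dagger s/N_c$, whose norm on these states is
$O(N_c^{-1/2})$. Hence all four mixing entries are $O(\epsilon/\sqrt{N_c})$.

These six entries can be adjusted independently at the stated orders. The
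operator $D_\mu$ removes a column of three boxes from the flavor Young diagram,
so it annihilates the octets and decuplets, whose diagrams have two rows. The
operator $\hat A$ annihilates the singlets, since no ground state has a diagram
with three rows. Thus the allowed three-body operators
\[
N_c^{-2}D^\dagger D,\qquad N_c^{-2}D^\dagger(\ell\cdot\sigma)D
\]
change only the two singlet masses, with strength
$(h+2)(h+3)/N_c^2\to\frac14$. Next consider
\[
N_c^{-5/2}\,D_\mu^\dagger\,X^{\mu\nu i}(\ell)\,w\,s_\nu\,\hat A^i+{\rm h.c.}
\]
This is an allowed operator with one spurion, since $ws_\nu$ is the $33$
component of a flavor tensor. It has only singlet--octet entries. The ground
state $\Lambda$ is $s^\dagger_\nu(w^\dagger)^{h+1}\ket0$, so these entries equal
those of $X$ times
\[
N_c^{-5/2}(h+2)\sqrt{(h+1)(h+3)}\sim\tfrac14N_c^{-1/2}.
\]
The invariant map $X$ is arbitrary, and gives any real values for the two
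mixings at $j=\frac12$ and the two at $j=\frac32$. This completes the proof.
\hfill$\Box$

\medskip
The proof also covers an excited quark with $\ell\ge2$, after rescaling the
coefficients in Eq.~(\ref{Mj}). The only new rank is $r=3$, which contributes
only to $bb$. Let $Z$ and $Z_s$ be the rank three parts of $KKJ$ and $KKJ_s$.
They are the only rank three monomials with $q<2$. Then $Z$, $Z_s$, $nZ$ and
$nZ_s$ have the independent flavor dependences $1,\gamma,n,n\gamma$. They
complete a basis of $54$ operators, at orders $1/N_c$, $\epsilon/N_c$,
$\epsilon/N_c^2$ and $\epsilon^2/N_c^2$.

\section{Results}

We return to $\ell=1$ and keep every term through order $1/N_c$, with no
expansion in the strange quark mass. There are ten SU(3) symmetric parameters,
four singlet--octet mixings, and the nine coefficients in
\begin{align}
\delta M={}&b_1n+b_2\,\JJs+b_3\,\KJs
+\ell\cdot\big(b_4\,nK+b_5\,J_s+b_6\,K\circ(\KJs)\big)\nonumber\\
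&+\ell^{(2)}\!\cdot\big(b_7\,n[KK]+b_8\,[KJ_s]\big)+b_9\,n^2 .
\label{dM}
\end{align}
Here $b_1=O(\epsilon)$, $b_2,\ldots,b_8=O(\epsilon/N_c)$ and
$b_9=O(\epsilon^2/N_c)$. These $23$ parameters leave $27$ relations. All of them
can be checked against Table~\ref{matel}.

One relation involves only nonstrange states:
\begin{equation}
V^{cc}=-\tfrac23V^{aa}+\tfrac53V^{bb}+\tfrac{2\sqrt2}3V^{ab}+O(1/N_c^2).
\end{equation}
This is the demotion of Ref.~\cite{CCGL2}, written with $N_c$-independent
coefficients. A version evaluated at $N_c=3$ appears in Ref.~\cite{GGS}.

Fourteen relations have errors $O(\epsilon^2/N_c^2)$. Eight of them say that the
violations of the Gell-Mann--Okubo and equal spacing rules are universal. For
each of the five octets and each of the two decuplets, the diagonal entries obey
\begin{equation}
\tfrac12(N+\Xi)-\tfrac14(3\Lambda+\Sigma)
=\tfrac12(\Delta-2\Sigma''+\Xi'')
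=\tfrac12(\Sigma''-2\Xi''+\Omega)=b_9 ,
\label{GMO}
\end{equation}
where double primes mark decuplet states. The other six say that $g$ vanishes
for the two ${}^2{\bf 8}$--${}^4{\bf 8}$ entries and the four octet--decuplet
entries.

The last twelve relations have errors $O(\epsilon/N_c^2)$. For an octet entry
$X$, define
\[
X_n=\tfrac14(X_\Lambda+3X_\Sigma)-X_N,\qquad
X_\gamma=\tfrac34(X_\Lambda-X_\Sigma).
\]
For a decuplet entry put $X_n=X_{\Sigma''}-X_\Delta$, and take the $ac$ and $bc$
entries from the $\Sigma$ states. Then
\begin{equation}
\begin{array}{lll}
C_n^{aa}=C_n^{bb},&
C_n^{cc}=C_n^{aa}+\frac59(2C_\gamma^{aa}+C_\gamma^{bb}),&
C^{ac}=\frac{2\sqrt2}9(C_\gamma^{aa}-C_\gamma^{bb}),\\[6pt]
V_n^{aa}=2V_n^{bb},&
V_n^{cc}=-V_n^{bb}+\frac53V_\gamma^{bb},&
V^{ac}=-\frac23V_\gamma^{ab},\\[6pt]
V_n^{ab}=-\sqrt2\,V_n^{bb},&
V_\gamma^{ab}=\frac1{\sqrt2}(V_\gamma^{aa}+5V_\gamma^{bb}),&
V^{bc}=-V_\gamma^{aa}-\frac53V_\gamma^{bb},\\[6pt]
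W_n^{ab}=\sqrt2\,W_n^{bb},&
W_\gamma^{ab}=-\frac1{\sqrt2}W_\gamma^{bb},&
W^{bc}=-\frac13W_\gamma^{bb}.
\end{array}
\label{twelve}
\end{equation}
For example, Eqs.~(\ref{GMO}) and (\ref{twelve}) fix the fine structure of the
excited $\Omega$:
\begin{equation}
(\Omega_{3/2}-\Omega_{1/2})-(\Delta_{3/2}-\Delta_{1/2})
=9\,\big(V^{bb}_N+V^{bb}_\Lambda-2V^{bb}_\Sigma\big)+O(\epsilon/N_c^2),
\end{equation}
where $V^{bb}=(9M_{5/2}-4M_{3/2}-5M_{1/2})/60$ in the ${}^4{\bf 8}$.

The coefficients in (\ref{dM}) can be found without knowing the
${}^2{\bf 8}$--${}^4{\bf 8}$ mixing angles. Fix $b_9$ from (\ref{GMO}) at
$j=\frac52$, and subtract its contribution. The trace of $\delta M$ over the
octets of spin $j$ is then $x_jn+y_j\gamma$, with
\[
\begin{array}{ll}
x_{1/2}=2b_1-3b_4+\frac56b_7,&
y_{1/2}=\frac32b_2-\frac12b_3-\frac12b_5+\frac12b_6+\frac56b_8,\\[3pt]
x_{3/2}=2b_1-\frac23b_7,&
y_{3/2}=\frac32b_2-\frac12b_3-\frac12b_5-b_6-\frac23b_8,\\[3pt]
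x_{5/2}=b_1+b_4+\frac16b_7,&
y_{5/2}=\frac34b_2+\frac12b_3+\frac12b_5+\frac12b_6+\frac16b_8 .
\end{array}
\]
The two decuplet spacings give
\[
b_1+\tfrac54b_2-\tfrac56b_3\qquad\hbox{and}\qquad
-\tfrac13b_4+\tfrac5{18}(b_5+b_6).
\]
The $x_j$ determine $b_1$, $b_4$ and $b_7$, and the sum
$y_{1/2}+2y_{3/2}+3y_{5/2}=\frac{27}4b_2$ determines $b_2$. The decuplets then
give $b_3$ and $b_5+b_6$. Finally, $y_{5/2}$ gives $b_8$ and $y_{1/2}$ gives
$b_5-b_6$.

These eight splittings are thus independent at order $\epsilon/N_c$, and they
predict every octet--decuplet mixing entry. The four new relations of
Ref.~\cite{GSS} constrain the same eight splittings. It follows that no
combination of those four survives at order $\epsilon/N_c$, where
Eq.~(\ref{twelve}) takes their place.

\section{Interpretation and Conclusions}

The hierarchy has a simple origin. An excited octet or decuplet baryon is a
ground state baryon carrying one spin excitation $K$, along with its orbital
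angular momentum. The coupling of $K$ to $\ell$ is of order one, and produces
the three towers of Ref.~\cite{PY}, labeled by $K+\ell$. Each coupling of $K$ or
$\ell$ to the spin or strangeness of the underlying baryon costs a factor
$1/N_c$. In particular, the excited quark is strange with probability
$O(1/N_c)$. The singlet is the exception, since its excited quark is strange
with probability near one.

This explains how the four SU(3) breaking operators of Ref.~\cite{GSS} fit into
Table~\ref{basis}. Let $n_y$ count strange excited quarks. Three of those
operators are proportional to $n_y$, $n-n_y$ and $\ell\cdot s\,n_y$, where $s$
is here the excited quark spin. On the octets and decuplets, the contraction in
Step~2 gives
\[
n_y=\frac{n-2\KJs}{N_c}+O(N_c^{-2}),\qquad
s\,n_y=\frac{\frac12nK+J_s-2K\circ(\KJs)}{N_c}+O(N_c^{-2}).
\]
They are of order one on the singlet, but there they cannot be distinguished
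from SU(3) symmetric terms. By the theorem, the same conclusion holds for any
breaking operator: only $n$ is new at order $\epsilon N_c^0$.

Singlet--octet mixing goes the other way. Its four amplitudes have ranks
$0,1,1,2$, and all are of order $\epsilon/\sqrt{N_c}$. The breaking operators of
Ref.~\cite{GSS} have ranks $0,0,0,1$, so they supply at most two of these
amplitudes. The other two are parametrically larger than the $\epsilon/N_c$
terms that were neglected. This bears on the composition of the $\Lambda(1405)$
and $\Lambda(1520)$.

The orders we have found are sharp for the counting rules, but the dynamics may
still make individual coefficients small. The nonstrange data favor just two
nontrivial operators, a pattern attributed to pseudoscalar exchange in
Refs.~\cite{CCGL2,Carone}. Static pseudoscalar exchange has only $r=0$ and $r=2$
components, whatever the meson masses, and so implies $b_4=b_5=b_6=0$. The
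inversion in Section~3 makes this a test in the strange sector. We have not
attempted a fit, because many strange members of the multiplet are not
established. Lattice spectra contain the whole multiplet~\cite{FG}, and are the
natural place to test both this pattern and the relations above.

\begin{thebibliography}{99}
\bibitem{tHooft} G.~'t~Hooft, Nucl.\ Phys.\ B72 (1974) 461;
E.~Witten, Nucl.\ Phys.\ B160 (1979) 57.
\bibitem{DJM} R.~Dashen, E.~Jenkins and A.~V.~Manohar, Phys.\ Rev.\ D49 (1994)
4713; Phys.\ Rev.\ D51 (1995) 3697.
\bibitem{JL} E.~Jenkins and R.~F.~Lebed, Phys.\ Rev.\ D52 (1995) 282.
\bibitem{Goity} J.~L.~Goity, Phys.\ Lett.\ B414 (1997) 140.
\bibitem{CCGL1} C.~E.~Carlson, C.~D.~Carone, J.~L.~Goity and R.~F.~Lebed,
Phys.\ Lett.\ B438 (1998) 327.
\bibitem{Carone} C.~D.~Carone, {\it Orbitally Excited Baryons in Large $N_c$
QCD}, hep-ph/9907412.
\bibitem{CCGL2} C.~E.~Carlson, C.~D.~Carone, J.~L.~Goity and R.~F.~Lebed,
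Phys.\ Rev.\ D59 (1999) 114008.
\bibitem{GSS} J.~L.~Goity, C.~L.~Schat and N.~N.~Scoccola, Phys.\ Rev.\ D66
(2002) 114014, hep-ph/0209174; see also hep-ph/0111082.
\bibitem{FG} I.~P.~Fernando and J.~L.~Goity, arXiv:1410.1384.
\bibitem{PY} D.~Pirjol and T.-M.~Yan, hep-ph/9707485;
D.~Pirjol and C.~Schat, hep-ph/0301187;
T.~D.~Cohen and R.~F.~Lebed, hep-ph/0301167.
\bibitem{CL} T.~D.~Cohen and R.~F.~Lebed, hep-ph/0306102.
\bibitem{GGS} E.~Gonzalez de Urreta, J.~L.~Goity and N.~N.~Scoccola,
arXiv:1311.3356.
\end{thebibliography}

\end{document}
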